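\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cross}{\mathrm{Cross}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of exponential decay in the planar random field Ising model at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ding and Xia: for Gaussian disorder of any positive variance, the probability that the boundary condition affects the ground state of the planar random field Ising model at the center of a box is exponentially small in the side length. The proof is self-contained and rests on one isoperimetric inequality for the set of disagreements.
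\end{abstract}

\section{Introduction}

Fix $\epsilon>0$ and let $\{h_v: v\in\Z^2\}$ be independent centered Gaussian variables of variance $\epsilon^2$. Write $o$ for the origin, $\Lambda_N=[-N,N]^2\cap\Z^2$, and $\partial A$ for the set of vertices outside $A$ that have a neighbor in $A$. For a finite set $A\subset\Z^2$, the energy in $A$ of a configuration $\sigma\in\{-1,1\}^{\Z^2}$ is
$$
H^A(\sigma)=-\sum_{\{u,v\}:\ u\sim v,\ \{u,v\}\cap A\neq\emptyset}\sigma_u\sigma_v-\sum_{v\in A}h_v\sigma_v\,.
$$
Among the configurations equal to $\pm1$ off $A$, almost surely exactly one minimizes $H^A$. We call it $\sigma^{A,\pm}$. The purpose of this note is to give a simple proof of the following result of Ding and Xia \cite{DX19}.

\begin{theorem}\label{thm-main}
For every $\epsilon>0$ there is $c_\epsilon>0$ such that $\P(\sigma^{\Lambda_N,+}_o\neq\sigma^{\Lambda_N,-}_o)\leq c_\epsilon^{-1}e^{-c_\epsilon N}$ for every $N\geq1$.
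\end{theorem}

Imry and Ma \cite{IM75} predicted that an arbitrarily weak random field destroys long range order in the plane, and Aizenman and Wehr \cite{AW90} proved it. The first rates of decay valid for all $\epsilon$ were an inverse power of $\log\log N$ \cite{Cha18} and a small inverse power of $N$ \cite{AP19}. For strong disorder, exponential decay goes back to \cite{FI84,Ber85}. Theorem~\ref{thm-main} was extended to positive temperatures in \cite{DX21,AHP20}, and the constant was estimated in \cite{BN22}. In three dimensions, by contrast, order survives weak disorder \cite{Imb85,BK88}.

We keep the plan of \cite{DX19}, which is to show that paths of disagreement are much longer than their diameter and then to perturb the field. Three changes make the argument shorter. First, we iterate an isoperimetric inequality to get exponential volume growth, so that a single disagreement surviving the perturbation already gives a contradiction. This removes the recursion on expected numbers of disagreements in \cite[Lemmas 5.1 and 5.2]{DX19}, and it needs no second moment estimate of the kind used in \cite{AHP20}. Second, one conditioning replaces the Gaussian decomposition over many annuli in \cite[Lemma 5.3]{DX19}. Third, the earlier proofs import the capacity bound of Aizenman and Burchard \cite{AB99} and then strengthen its probability estimate by a block renormalization. We bound the length directly, by passing repeatedly to the shortest piece of a path, and need neither step.

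Several ideas are borrowed. The comparison of spin flips, the set $\cC_*$, the perturbation on an annulus, and the rectangles and quantile argument that prove Lemma~\ref{lem-cross} all come from \cite{DX19}. Counting nested straight portions of a curve is the idea of \cite[Sections 5 and 6]{AB99}; a similar adaptation of it to random metrics appears in \cite[Lemma 14]{TC26}. The last step is a standard finite-size criterion (see \cite[Appendix A]{AP19}). Everything we use is proved below. The Gaussian law enters through the change of measure \eqref{eq-shift}.

\section{Outline of the proof}

Define the set of disagreements and the boundary influence by
$$
\cC^A=\{v\in A:\sigma^{A,+}_v\neq\sigma^{A,-}_v\}\quad\mbox{and}\quad m_N=\P(o\in\cC^{\Lambda_N})\,.
$$
The set $\cC^A$ is a function of the field in $A$. We will see in Section~\ref{sec-perturbation} that for $B\subset A$,
\begin{equation}\label{eq-mono}
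\cC^A\cap B\subset\cC^B,\quad\mbox{with equality if }\partial B\subset\cC^A\,.
\end{equation}
In particular $m_N$ is non-increasing. All paths are nearest-neighbor paths. The main geometric fact is that paths of disagreement are long.

\begin{prop}\label{prop-length}
There are an integer $L\geq8$ and a number $\alpha>1$, depending only on $\epsilon$, such that the following event has probability at least $1-N^{-2}$ whenever $N=L^n$ with $n\geq1$: for every $v\in\Lambda_{3N}$, every path in $\cC^{\Lambda_{8N}}$ from $v$ to the complement of $v+\Lambda_N$ has more than $N^\alpha$ steps.
\end{prop}

The proposition is deduced from a crossing estimate. We draw paths as polygonal lines, and a \emph{curve in} $\cC$ is a portion of a path in $\cC$, not necessarily starting or ending at a vertex. For $x\in\mathbb R^2$, $|x|$ is the Euclidean norm. Given $z\in\Z^2$, an integer $r\geq1$ and a unit vector $e\in\mathbb R^2$ with quarter turn $e^\perp$, let
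$$
R(z,e,r)=\{z+se+te^\perp:\ |s|\leq10r,\ |t|\leq r\}\,.
$$
A \emph{crossing} of this rectangle is a curve inside it that joins its two short sides. Let $\Cross(z,e,r)$ be the event that $R(z,e,r)$ has a crossing in $\cC^{z+\Lambda_{60r}}$.

\begin{lemma}\label{lem-cross}
There is $\delta=\delta(\epsilon)>0$ such that $\P(\Cross(z,e,r))\leq1-\delta$ for all $z$, $e$ and $r$.
\end{lemma}

The proof is organized as follows.
\begin{itemize}
\item In Section~\ref{sec-perturbation} we show that the disagreements which survive an increase of the field by $\Delta$ form a set with isoperimetric constant at least $\Delta/8$.
\item In Section~\ref{sec-length} we take $\Delta$ of order $1/r$ to prove Lemma~\ref{lem-cross}. We then derive Proposition~\ref{prop-length} by a union bound.
\item In Section~\ref{sec-main} we take $N^{-\alpha}\ll\Delta\ll N^{-1}$. Such an increase hardly changes the law of the field, yet it removes the disagreement at the origin. This gives $m_N=o(1/N)$ along powers of $L$, which implies exponential decay.
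\end{itemize}

\section{A perturbative inequality}\label{sec-perturbation}

Let $f:\Z^2\to[0,\infty)$ be deterministic and finitely supported, and put $\tilde h=h+f$. A tilde marks objects defined from $\tilde h$ in place of $h$. We call $\sigma$ a \emph{ground state in $A$} if it minimizes $H^A$ given its values off $A$. It is then a ground state in every subset of $A$. We discard the null event on which one of these minimization problems, for $h$ or for $\tilde h$, has more than one solution.

\begin{lemma}\label{lem-flip}
Let $\sigma$ and $\tau$ be ground states in $A$ for $h$ and $\tilde h$ respectively, and let $D=\{v\in\Z^2:\sigma_v>\tau_v\}$. Then
$$
\sum_{u\in S}f_u<8\,|D\cap\partial S|\quad\mbox{for every nonempty }S\subset D\cap A\,.
$$
Moreover, every vertex of $D\cap A$ is joined to $\partial A$ by a path in $D$.
\end{lemma}

\begin{proof}
On $S$ we have $\sigma=1$ and $\tau=-1$. Flipping either configuration on $S$ raises its energy, so
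$$
\sum_{u\in S}h_u+\sum_{(u,v)}\sigma_v>0>\sum_{u\in S}\tilde h_u+\sum_{(u,v)}\tau_v\,,
$$
where $(u,v)$ runs over neighboring pairs with $u\in S$ and $v\in\partial S$. Hence $\sum_{u\in S}f_u<\sum_{(u,v)}(\sigma_v-\tau_v)$. Each term on the right is at most $2\cdot\mathbf 1_{v\in D}$ and each $v$ occurs at most four times, which proves the inequality. If $S$ is a connected component of $D\cap A$, the inequality provides a vertex of $D\cap\partial S$, and this vertex must lie in $\partial A$.
\end{proof}

In particular, if $\sigma\leq\tau$ on $\partial A$ then $\sigma\leq\tau$ on $A$. Since $f=0$ is allowed, for $B\subset A$ we obtain
\begin{equation}\label{eq-order}
\sigma^{B,-}\leq\sigma^{A,-}\leq\sigma^{A,+}\leq\sigma^{B,+}\mbox{ on }B\,,\quad\mbox{and}\quad\sigma^{A,\pm}\leq\tilde\sigma^{A,\pm}\,.
\end{equation}
This gives the inclusion in \eqref{eq-mono}. If $\partial B\subset\cC^A$, then $\sigma^{A,\pm}=\pm1$ on $\partial B$, so $\sigma^{A,\pm}=\sigma^{B,\pm}$ on $B$ and the inclusion is an equality. The same statements hold for $\tilde h$.

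By \eqref{eq-order}, the set of disagreements that survive the perturbation is
$$
\cC_*^A:=\cC^A\cap\tilde\cC^A=\{v\in A:\sigma^{A,+}_v>\tilde\sigma^{A,-}_v\}\,.
$$
Thus Lemma~\ref{lem-flip}, applied to $\sigma^{A,+}$ and $\tilde\sigma^{A,-}$, yields the isoperimetric inequality
\begin{equation}\label{eq-iso}
|\cC_*^A\cap\partial S|\geq\tfrac{\Delta}{8}\,|S|\quad\mbox{whenever }S\subset\cC_*^A,\ \partial S\subset A\mbox{ and }f=\Delta\mbox{ on }S\,.
\end{equation}

Finally, the law of $\tilde h$ has density $\exp(\epsilon^{-2}\sum_vf_v(h_v-f_v/2))$ with respect to that of $h$. This density has mean $1$ and variance $\eta(f)^2:=\exp(\epsilon^{-2}\sum_vf_v^2)-1$. By the Cauchy--Schwarz inequality, every measurable set $E$ of fields satisfies
\begin{equation}\label{eq-shift}
\P(\tilde h\in E)\leq\P(h\in E)+\eta(f)\sqrt{\P(h\in E)}\,.
\end{equation}

\section{Proof of Proposition~\ref{prop-length}}\label{sec-length}

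\begin{proof}[Proof of Lemma~\ref{lem-cross}]
Let $q=1-\P(\Cross(z,e,r))$. By the symmetries of the lattice, $q$ does not depend on $z$ and does not change if $e$ is replaced by $e^\perp$. Take $A=\Lambda_{50r}$, $\Delta=2000/r$ and $f=\Delta\mathbf 1_A$. Then $\eta(f)\leq\eta_0$ for a constant $\eta_0$ depending only on $\epsilon$.

Consider six rectangles (Figure~\ref{figure}): the three rectangles $R(z,e,r)$ with $z$ a lattice point nearest to $o$, $5re^\perp$ or $-5re^\perp$, and the three rectangles $R(z,e^\perp,r)$ with $z$ a lattice point nearest to $o$, $5re$ or $-5re$. All six lie within distance $14r$ of $o$, and $A\subset z+\Lambda_{60r}$ for each of their centers $z$. Let $G$ be the event that each of them has both a crossing in $\cC^A$ and a crossing in $\tilde\cC^A$. By \eqref{eq-mono} and \eqref{eq-shift},
\begin{equation}\label{eq-G}
\P(G^c)\leq12q+6\eta_0\sqrt q\,.
\end{equation}
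It therefore suffices to show that $\P(G^c)\geq10^{-3}$. To this end, let $Z$ consist of the $248$ points $z\in r\Z^2$ with $|z|_\infty=31r$, and set
$$
X_z=|\cC_*^{z+\Lambda_{15r}}\cap(z+\Lambda_{2r})|\quad\mbox{for }z\in Z\cup\{o\}\,.
$$
We claim that $X_o<\max_{z\in Z}X_z$ on $G$.

On $G$, the crossings in $\cC^A$ of the four outer rectangles contain a lattice circuit around $\Lambda_{2r}$. The set $U$ of vertices strictly inside this circuit satisfies $\Lambda_{2r}\subset U\subset\Lambda_{15r}$ and $\partial U\subset\cC^A$. By \eqref{eq-mono}, the sets $\cC^A$, $\cC^{\Lambda_{15r}}$ and $\cC^U$ coincide on $U$. The same reasoning applies to $\tilde h$, so $X_o=|\cC_*^A\cap\Lambda_{2r}|$. Also $X_o\geq1$, because a crossing of $R(o,e,r)$ in $\cC^A$ must meet a crossing of $R(o,e^\perp,r)$ in $\tilde\cC^A$. Now apply \eqref{eq-iso} to $S=\cC_*^A\cap\Lambda_k$ and sum over $30r\leq k<31r$. Since the boxes $z+\Lambda_{2r}$ with $z\in Z$ cover $\Lambda_{31r}\setminus\Lambda_{30r}$, we get from \eqref{eq-mono} that
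$$
\sum_{z\in Z}X_z\geq|\cC_*^A\cap(\Lambda_{31r}\setminus\Lambda_{30r})|\geq\frac{r\Delta}{8}X_o=250X_o>|Z|\,X_o\,.
$$
This proves the claim.

On the other hand, each $X_z$ has the law of $X_o$, and $X_o$ is independent of $\{X_z:z\in Z\}$. Let $\theta$ be the least integer with $\P(X_o>\theta)\leq1/500$. Then
$$
\P(G^c)\geq\P(X_o\geq\theta)\,\P\big(\max_{z\in Z}X_z\leq\theta\big)\geq\tfrac1{500}\big(1-\tfrac{248}{500}\big)\geq10^{-3}\,.\qedhere
$$
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.13]
\draw[dashed] (-15,-15) rectangle (15,15);
\fill[gray!45] (-2,-2) rectangle (2,2);
\begin{scope}[rotate=20]
\foreach \t in {-5,0,5}{
  \draw (-10,\t-1) rectangle (10,\t+1);
  \draw (\t-1,-10) rectangle (\t+1,10);
}
\end{scope}
\end{tikzpicture}
\caption{The six rectangles, with $\Lambda_{2r}$ shaded and $\Lambda_{15r}$ dashed.}\label{figure}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop-length}]
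Let $L=M^2$, where $M$ is a multiple of $1000$ so large that
\begin{equation}\label{eq-L}
(6L+1)^4(1-\delta)^{M/1000-1}\leq L^{-10}\,,
\end{equation}
and define $\alpha>1$ by $L^\alpha=\sqrt{L(L+1)}$.

\smallskip
\noindent{\bf Step 1: a short path is straight at half of the scales.}
A \emph{$k$-arc} is a curve that ends at the first time it is at distance $L^k$ from its starting point. Given a $k$-arc with $k\geq1$, cut off $(k-1)$-arcs one after another from its beginning, for as long as possible. We call these its \emph{pieces}. What remains stays at distance less than $L^{k-1}$ from its own starting point, so by the triangle inequality there are at least $L$ pieces. Call the arc \emph{straight} if there are exactly $L$.

Suppose the event in the proposition fails. Then $\cC^{\Lambda_{8N}}$ contains an $n$-arc $\gamma_n$ that starts in $\Lambda_{3N}$ and has length at most $N^\alpha$. For $k=n,\ldots,1$, let $\gamma_{k-1}$ be a shortest piece of $\gamma_k$. The length of $\gamma_0$ is at least $1$. So if exactly $j$ of the arcs $\gamma_1,\ldots,\gamma_n$ are straight, then
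$$
L^j(L+1)^{n-j}\leq\mathrm{length}(\gamma_n)\leq L^{n/2}(L+1)^{n/2}\,,
$$
that is, $j\geq n/2$. All these arcs pass within distance $1$ of one vertex $x\in\Lambda_{4N}$, namely a vertex nearest to the starting point of $\gamma_0$.

\smallskip
\noindent{\bf Step 2: independent events of small probability.}
For each fixed $x\in\Lambda_{4N}$ and $1\leq k\leq n$ we define an event $E_k(x)$. Write $\ell=L^{k-1}$ and $r=3M\ell$. Call $(a,b)$ \emph{admissible} if $a,b\in\ell\Z^2\cap(x+\Lambda_{3L^k})$ and $|a-b|\geq(L-2)\ell$. There are at most $(6L+1)^4$ such pairs. Given one, let $e=(b-a)/|b-a|$, and for $1\leq i\leq M/1000$ let $z_i$ be a lattice point nearest to $a+200ire$. The latter point lies on the segment $[a,b]$, since $200ir\leq0.6L\ell$. The boxes $B_i=z_i+\Lambda_{60r}$ are therefore contained in $x+\Lambda_{4L^k}$. They are at mutual $\ell_\infty$-distance at least $20r$, so at most one of them meets $x+\Lambda_{4L^{k-1}}$.

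Let $E_k(x)$ be the event that, for some admissible pair, $\Cross(z_i,e,r)$ occurs for every $i$ such that $B_i$ avoids $x+\Lambda_{4L^{k-1}}$. Crossing events in disjoint boxes are independent, so $\P(E_k(x))\leq L^{-10}$ by Lemma~\ref{lem-cross} and \eqref{eq-L}. Moreover $E_1(x),\ldots,E_n(x)$ are independent, because $E_k(x)$ depends only on the field in $x+(\Lambda_{4L^k}\setminus\Lambda_{4L^{k-1}})$.

\smallskip
\noindent{\bf Step 3: in Step 1, if $\gamma_k$ is straight then $E_k(x)$ occurs.}
Let $a,b\in\ell\Z^2$ be within distance $\ell$ of the first and last points of $\gamma_k$ respectively. This pair is admissible. Let $y$ be a point of $\gamma_k$, at distance $d$ from the line through $a$ and $b$. Since $\gamma_k$ has only $L$ pieces, the triangle inequality shows that the distances from $y$ to the two ends of $\gamma_k$ add up to at most $(L+3)\ell$. Thus
$$
(L-2)^2\ell^2+4d^2\leq|a-b|^2+4d^2\leq(|a-y|+|y-b|)^2\leq(L+5)^2\ell^2\,,
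$$
which gives $d\leq2M\ell\leq r-1$. Along $\gamma_k$, the coordinate $(y-a)\cdot e$ goes from at most $\ell$ to at least $(L-3)\ell$, while on each rectangle $R(z_i,e,r)$ it stays between these two values. Hence $\gamma_k$ contains a crossing of every $R(z_i,e,r)$. As $B_i\subset\Lambda_{8N}$, this crossing lies in $\cC^{B_i}$ by \eqref{eq-mono}, and so $E_k(x)$ occurs.

\smallskip
By Steps 1 and 3, if the event in the proposition fails, then for some $x\in\Lambda_{4N}$ at least $n/2$ of the events $E_1(x),\ldots,E_n(x)$ occur. By Step 2, this has probability at most $(8N+1)^2\,2^nL^{-5n}\leq N^{-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Let $L$ and $\alpha$ be given by Proposition~\ref{prop-length}.

\begin{lemma}\label{lem-decay}
We have $L^nm_{L^n}\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $N=L^n$, $A=\Lambda_{8N}$, $\Delta=N^{-(1+\alpha)/2}$ and $f=\Delta\mathbf 1_{A\setminus\Lambda_N}$. Since $\alpha>1$, we have $\eta(f)\to0$ as $n\to\infty$.

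Suppose that $o\in\cC_*^A$ and that the event in Proposition~\ref{prop-length} holds. By Lemma~\ref{lem-flip} there is $v\in\cC_*^A$ with $|v|_\infty=3N$. Let $S_k$ be the set of vertices reached from $v$ by paths in $\cC_*^A$ of at most $k$ steps. For $k\leq N^\alpha$ the set $S_k$ is contained in $v+\Lambda_N$, where $f=\Delta$, and so \eqref{eq-iso} gives $|S_{k+1}|\geq(1+\Delta/8)|S_k|$. Therefore
$$
(1+\Delta/8)^{\lfloor N^\alpha\rfloor}\leq(2N+1)^2\,.
$$
This is false for large $n$, because $\Delta N^\alpha=N^{(\alpha-1)/2}$. Hence $\P(o\in\cC_*^A)\leq N^{-2}$ for large $n$.

If instead $o\in\cC^A\setminus\cC_*^A$, then $o\in\cC^{\Lambda_N}$ and $\sigma_o^{A,-}<\tilde\sigma_o^{A,-}$. Condition on the field in $\Lambda_N$, which determines the first of these two events. By \eqref{eq-order}, the conditional probability of the second equals
$$
\P(\tilde\sigma_o^{A,-}=1\mid h|_{\Lambda_N})-\P(\sigma_o^{A,-}=1\mid h|_{\Lambda_N})\,.
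$$
As $f$ vanishes on $\Lambda_N$, we may apply \eqref{eq-shift} to the field outside $\Lambda_N$ and bound this difference by $\eta(f)$. Altogether, for large $n$,
$$
m_{LN}\leq m_{8N}\leq N^{-2}+\eta(f)\,m_N\,.
$$
So $u_n=L^nm_{L^n}$ eventually satisfies $u_{n+1}\leq L^{1-n}+u_n/2$, and thus $u_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-decay}, we can fix $\ell\geq1$ with $24\ell m_\ell\leq1/2$. Let $k=\lfloor N/(3\ell)\rfloor$. We show that $m_N\leq2^{-k}$, for which we may assume $k\geq1$.

If $o\in\cC^{\Lambda_N}$, then Lemma~\ref{lem-flip} with $f=0$ provides a path from $o$ to $\partial\Lambda_N$ that lies in $\cC^{\Lambda_N}$ except for its last vertex. Put $v_1=o$, and for $i<k$ let $v_{i+1}$ be the vertex that follows the last visit of this path to $v_i+\Lambda_{2\ell}$. Then $|v_{i+1}-v_i|_\infty=2\ell+1\leq3\ell$, so $v_1,\ldots,v_k$ are well defined and there are at most $(24\ell)^k$ possible sequences. The boxes $v_i+\Lambda_\ell$ are disjoint and contained in $\Lambda_N$, and $v_i\in\cC^{v_i+\Lambda_\ell}$ by \eqref{eq-mono}. For a fixed sequence these $k$ events are independent, each of probability $m_\ell$. Hence
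$$
m_N\leq(24\ell m_\ell)^k\leq2^{-k}\leq2\cdot2^{-N/(3\ell)}\,,
$$
and the theorem holds with $c_\epsilon=(\log2)/(3\ell)$.
\end{proof}

\end{document}
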